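\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sHom}{\mathcal{H}om}\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sProj}{\operatorname{\mathcal{P}roj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
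\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Notation}[theorem]{Notation}
\newtheorem{EG}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title[Doubling twisted stable pairs]{Stable pairs from their doubles and gluing morphisms from canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejleri and Inchiostro that twisted stable pairs $(\cX,\cD)$ of fixed dimension and volume, with $\cD$ reduced, form a proper Deligne--Mumford stack. Two copies of $\cX$ glued along $\cD$ form a twisted stable variety without boundary. We show that, also over non-reduced bases, this makes the moduli stack of pairs finite over the moduli stack of stable varieties. We also obtain their gluing morphisms for surfaces from a single exact sequence of pluricanonical sections.
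\end{abstract}

\maketitle

\section{Introduction}

The stable curves of Deligne and Mumford \cite{DM69} have a counterpart in every dimension, going back to Koll\'ar and Shepherd-Barron \cite{KSB}. In higher dimensions, a flat family with stable fibers is not always an admissible family. Koll\'ar's remedy \cite{Kol08} is to ask that all reflexive powers of the canonical sheaf commute with base change. Abramovich and Hassett \cite{AH} showed that this amounts to the flatness of an associated family of orbifolds, on which the canonical sheaf is invertible. These \emph{twisted stable varieties}, of dimension $n$ and volume $v$, form a proper Deligne--Mumford stack $\cK^\omega_{n,v}$.

Bejleri and Inchiostro \cite{BI} start from this result and add a reduced boundary divisor. Their main theorem says that the resulting \emph{twisted stable pairs} again form a proper Deligne--Mumford stack. They prove it by carrying out the whole construction anew with the divisor present. Later constructions \cite{Kol23,FI} also work with pairs throughout, and allow much more general coefficients.

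Here we show that a reduced boundary needs no separate moduli theory. A pair $(\cX,\cD)$ can be traded for its \emph{double} $\cX\cup_\cD\cX$, which has no boundary.

\subsection{Advantages of doubling}
\begin{enumerate}
\item Algebraicity is inherited from $\cK^\omega_{n,2v}$. We do not need to show that the conditions defining a pair are open, which in \cite{BI} takes several semicontinuity arguments, log resolutions in families and inversion of adjunction.
\item Boundedness, the valuative criterion and finiteness of automorphisms are inherited as well. In \cite{BI} each is imported from a separate theorem about pairs. Here they all come from the fact that taking square roots is a finite operation (Proposition \ref{Prop:finite}).
\end{enumerate}

\subsection{Moduli of twisted stable pairs}
The first sentence of the following statement is \cite[Theorem 1.1]{BI}, for the same moduli problem.

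\begin{theorem}[Theorem \ref{Teo:main}]\label{thm:intro1}
Twisted stable pairs of dimension $n$ and volume $v$ form a proper Deligne--Mumford stack $\cK_{n,v}$. Moreover, doubling defines a finite representable morphism $\cK_{n,v}\to\cK^\omega_{n,2v}$.
\end{theorem}

The proof has two steps. We first show that a pair is the same as a twisted stable variety $\cY$ together with an involution and a section of the quotient map. We then show that these extra data are parametrized by a finite scheme over the base.

We rely on two deep results, both of which are already taken as known in \cite{BI}. One is the theorem for varieties without boundary (Theorem \ref{Teo:no:boundary}), and the other is the base change theorem of Koll\'ar and Kov\'acs (Theorem \ref{Teo:KK}). The first rests on the minimal model program for pairs, which we do not claim to simplify. No statement proved in \cite{BI} is used.

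The local algebra of the double is known. It is the amalgamated duplication of a ring along an ideal, which for a canonical ideal is Gorenstein or quasi-Gorenstein by D'Anna \cite{DA} and Bagheri--Salimi--Tavasoli--Yassemi \cite{BSTY}. The double can also be seen as a double cover branched along $2\cD$, and passing between pairs and their covers is a familiar device \cite{AP}. We have not found in the literature the use of the double to construct $\cK_{n,v}$.

\subsection{Adjunction and gluing}
We also give direct proofs of the two results on families that \cite{BI} draws from this formalism.

\begin{theorem}[Proposition \ref{Prop:adjunction}]\label{thm:intro2}
Let $(\cX,\cD)\to B$ be a twisted stable pair with log canonical line bundle $\cL$. If $\cD\to B$ has $S_2$ fibers, then $\cL|_\cD\cong\omega_{\cD/B}$ and these fibers are semi-log canonical.
\end{theorem}

Let $\cG_{2,v}$ be the stack of twisted stable surface pairs equipped with a simultaneous normalization of $\cD$ and a gluing involution on it (Definition \ref{Def:gluing}).

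\begin{theorem}[Theorem \ref{Teo:gluing}]\label{thm:intro3}
There is a morphism $\cG_{2,v}\to\cK^\omega_{2,v}$ which on geometric points is Koll\'ar's gluing \cite[Theorem 5.13]{Kol13}.
\end{theorem}

In \cite{BI} the glued family is assembled from a sequence of pushouts of stacks, after an analysis of the stabilizers along $\cD$. We write down its canonical ring instead. Over a field this description of the ring is due to Koll\'ar \cite[Proposition 5.8]{Kol13}, and it is used for computations in \cite{LR,FR}. What we add is that it commutes with base change in large degrees.

\subsection{Outline}
Section \ref{Section:background} states the results that we quote for Theorem \ref{thm:intro1}, and Section \ref{Section:moduli} contains its entire proof. Theorem \ref{thm:intro2} is proved in Section \ref{Section:local} and Theorem \ref{thm:intro3} in Section \ref{Section:gluing}.

\subsection*{Conventions}
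As in \cite{BI}, the ground field $k$ is algebraically closed of characteristic $0$, and base schemes are of finite type over $k$. They need not be reduced. Fibers are geometric fibers and may be disconnected. Finite morphisms of stacks are representable. An open subset is \emph{big} if its complement has codimension at least two.

\section{Background on singularities and twisted stable varieties}\label{Section:background}
This section has two parts. The first concerns singularities and duality, and the second recalls the theory without boundary.

\subsection{Singularities and canonical sheaves}
A scheme $X$ is \emph{demi-normal} if it is reduced, $S_2$, and regular or nodal at each point of codimension one. A pair $(X,D)$ is \emph{semi-log canonical} (slc) if the following hold \cite[Chapter 5]{Kol13}:
\begin{itemize}
\item $X$ is demi-normal, $D$ is a reduced divisor, and $X$ is regular at the generic points of $D$;
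\item $K_X+D$ is $\bQ$-Cartier and $(\bar X,\bar G+\bar D)$ is log canonical, where $\bar X$ is the normalization, $\bar G$ is the conductor and $\bar D$ is the strict transform of $D$.
\end{itemize}
These conditions and the facts below are \'etale local, so they apply to Deligne--Mumford (DM) stacks.

For $\cX\to B$ flat of pure relative dimension $n$, let $\omega_{\cX/B}$ be the lowest cohomology sheaf $h^{-n}$ of the relative dualizing complex. We use two standard properties.
\begin{enumerate}
\item[(D1)] Suppose that the fibers are $S_2$, and that $j:U\to\cX$ is an open substack which is Gorenstein over $B$ and big in every fiber. Then $\cO_\cX=j_*\cO_U$ and $\omega_{\cX/B}=j_*\omega_{U/B}$; see \cite[Section 3]{HK} and \cite[Section 5]{LN}. In particular $\sEnd(\omega_{\cX/B})=\cO_\cX$.
\item[(D2)] If $\pi:\cY\to\cX$ is finite and $\cY\to B$ is also flat of pure relative dimension $n$, then Grothendieck duality gives $\pi_*\omega_{\cY/B}=\sHom(\pi_*\cO_\cY,\omega_{\cX/B})$. This is compatible with automorphisms of $\cY$ over $\cX$.
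\end{enumerate}
The scheme underlying an slc pair is Du Bois \cite[Corollary 6.32]{Kol13}, so the next result applies to it.

\begin{theorem}[{\cite[Corollary 1.5]{KK}}]\label{Teo:KK}
If $\cX\to B$ is flat with Du Bois fibers of pure dimension $n$, then $\omega_{\cX/B}$ is flat over $B$ and commutes with base change.
\end{theorem}

\subsection{Twisted stable varieties}
Let $\cX\to B$ be a flat and proper DM stack. A line bundle $\cL$ on $\cX$ is \emph{polarizing} if the stabilizers act faithfully on its fibers and some positive power of $\cL$ descends to a relatively ample line bundle on the coarse space $X$. We recall the following from \cite[Section 2]{AH}.

The $\bG_m$-torsor $P(\cL)=\spec_\cX\bigoplus_{m\in\mathbb Z}\cL^m$ of a polarizing line bundle is a scheme, affine over $X$, and $\cX=[P(\cL)/\bG_m]$. Isomorphisms of polarized stacks are the same as equivariant isomorphisms of these schemes. Serre vanishing holds for $\cL$. For $B$ affine we have $\cX=\sProj\bigoplus_{m\ge0}H^0(\cX,\cL^m)$, where
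\[\sProj R:=[(\spec R\smallsetminus V(R_+))/\bG_m].\]

\begin{Def}
A \emph{twisted stable variety} over $B$ is a flat and proper DM stack $\cY\to B$ such that $\omega_{\cY/B}$ is a polarizing line bundle, and the fibers are slc with trivial stabilizers in codimension at most one. Those of pure dimension $n$ and volume $(\omega_{\cY_b})^n=v$ form a stack $\cK^\omega_{n,v}$.
\end{Def}

By \cite[Sections 5 and 6]{AH}, taking coarse spaces identifies these with the families of stable varieties that satisfy Koll\'ar's condition. Over a field, the stack attached to a stable variety $Y$ is $\sProj\bigoplus_{m\geq0} H^0(Y,\omega_Y^{[m]})$.

\begin{theorem}[{\cite{AH,HX,HMX18}; see \cite{Kol23} for a full account}]\label{Teo:no:boundary}
The stack $\cK^\omega_{n,v}$ is a proper DM stack.
\end{theorem}

\begin{Remark}
This is often stated for connected fibers, which implies the version above. Indeed, the Stein factorization of a family is finite \'etale over the base. Hence $\cK^\omega_{n,v}$ is a disjoint union of quotients, by permutation groups, of products of moduli stacks of connected varieties whose volumes add up to $v$. Only finitely many products occur, because the volumes of the components of the normalization lie in a set satisfying the descending chain condition \cite[Theorem 1.3]{HMX14}, and $v$ is a sum of positive elements of such a set in only finitely many ways.
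\end{Remark}

\section{The moduli space of twisted stable pairs via doubling}\label{Section:moduli}
In this section we prove Theorem \ref{thm:intro1}. After recalling the moduli problem, we pass from a pair to its double, and then back from a variety with an involution to a pair.

\subsection{The stack $\cK_{n,v}$}
The definition is that of \cite[Section 3]{BI}. Recording the divisor by a map of sheaves is an idea of Koll\'ar, also used in \cite{KP}.

\begin{Def}\label{Def:pair}
A \emph{twisted stable pair} of dimension $n$ and volume $v$ over $B$ consists of a flat and proper DM stack $\cX\to B$, a polarizing line bundle $\cL$, and a map $\phi:\omega_{\cX/B}\to\cL$. Let $\cD\subset\cX$ be the closed substack whose ideal is the image of $\phi\otimes\cL^{-1}$. We require that on every fiber:
\begin{enumerate}
\item $\cX_b$ has pure dimension $n$ and trivial stabilizers in codimension at most one;
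\item $\phi_b$ is an isomorphism at the generic points and at the singular points of codimension one;
\item $(\cX_b,\cD_b)$ is slc and $(\cL_b)^n=v$.
\end{enumerate}
The arrows of $\cK_{n,v}$ are the cartesian diagrams of polarized stacks which are compatible with $\phi$.
\end{Def}

\begin{Lemma}\label{Lemma:ideal}
For a twisted stable pair, $\phi\otimes\cL^{-1}$ identifies $\cI:=\omega_{\cX/B}\otimes\cL^{-1}$ with the ideal of $\cD$. Both $\cI$ and $\cO_\cD$ are flat over $B$ and commute with base change.
\end{Lemma}

\begin{proof}
By Theorem \ref{Teo:KK}, $\cI$ is flat and commutes with base change. In particular its restriction to a fiber is torsion free, so $\cI\to\cO_\cX$ is injective on fibers by condition (2). By \cite[Theorem 22.5]{Mat} it is injective with flat cokernel.
\end{proof}

\subsection{The double of a pair}
\begin{Notation}
Let $\cI\subset\cO_\cX$ be the ideal of a closed substack $\cD$. The \emph{double} of $\cX$ along $\cD$ is the finite cover $\pi:\cY=\spec_\cX\cA\to\cX$, where
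\[\cA:=\cO_\cX\times_{\cO_\cD}\cO_\cX=\cO_\cX\oplus\cI.\]
Here $(f,a)\in\cO_\cX\oplus\cI$ corresponds to $(f+a,f-a)$, so two elements of the summand $\cI$ multiply to their usual product in the summand $\cO_\cX$. The involution $\sigma$ exchanging the two copies of $\cX$ acts by $-1$ on $\cI$.
\end{Notation}

\begin{Lemma}\label{Lemma:singularities}
Let $X$ be a reduced, $S_2$ and equidimensional scheme of finite type over an algebraically closed field of characteristic $0$. Let $D\subset X$ be a closed subscheme whose ideal $I$ is isomorphic to $\omega_X$, and suppose that the double $Y$ has invertible canonical sheaf. Then $Y$ is slc if and only if $(X,D)$ is slc.
\end{Lemma}

\begin{proof}
The sheaf $I$ is $S_2$ with full support. Thus $D$ has pure codimension one and no embedded points, and $Y$ is reduced and $S_2$. Away from $D$ we have $Y=X\sqcup X$.

At a generic point $\xi$ of $D$, the multiplicity of $Y$ is twice that of $X$. So $Y$ can have a node at $\xi$ only if $X$ is regular there. In that case $I_\xi=(x^r)$ for a uniformizer $x$, and $Y$ is given by $y^2=x^{2r}$, which is a node exactly when $r=1$. Therefore $Y$ is demi-normal if and only if $X$ is demi-normal, $X$ is regular at the generic points of $D$, and $D$ is reduced.

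When this holds, $\omega_X(D)=\sHom(I,\omega_X)$ is invertible, and the normalization of $Y$ with its conductor consists of two copies of $(\bar X,\bar G+\bar D)$. The two slc conditions are then the same.
\end{proof}

The next lemma is a relative form of the computation in \cite{DA,BSTY}.

\begin{Lemma}\label{Lemma:double}
Let $\cY$ be the double of an object of $\cK_{n,v}(B)$. There is a canonical isomorphism $\pi^*\cL\cong\omega_{\cY/B}$, which anticommutes with the natural actions of $\sigma$. Moreover, $\cY$ is an object of $\cK^\omega_{n,2v}(B)$.
\end{Lemma}

\begin{proof}
Let $t:\cA\to\cI$ be the projection, and consider the $\cA$-linear map
\[\cA\longrightarrow\sHom(\cA,\cI),\qquad c\longmapsto\bigl(c'\mapsto t(cc')\bigr).\]
It is the direct sum of the natural maps $\cO_\cX\to\sEnd(\cI)$ and $\cI\to\sHom(\cO_\cX,\cI)$, so it is an isomorphism by (D1). Tensoring with $\cL$ and using (D2), we get
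\[\cL\otimes\cA\cong\sHom(\cA,\omega_{\cX/B})=\pi_*\omega_{\cY/B}.\]
This is the required isomorphism. It anticommutes with $\sigma$ because $t\circ\sigma=-t$.

By Lemma \ref{Lemma:ideal}, $\cY$ is flat over $B$ and its formation commutes with base change. Its fibers are slc by Lemma \ref{Lemma:singularities}, applied on \'etale charts. Since $\pi$ is finite of generic degree two, $\pi^*\cL$ is polarizing of volume $2v$, and the fibers have trivial stabilizers in codimension at most one.
\end{proof}

\subsection{Folding along an involution}
Now let $\cY\to B$ be any twisted stable variety of dimension $n$, and let $\sigma$ be an automorphism with $\sigma^2=1$. It acts naturally on $\omega_{\cY/B}$. As Lemma \ref{Lemma:double} suggests, we multiply this action by $-1$. (The same sign appears in \cite[Proposition 5.8]{Kol13} and in the gluing construction of \cite{BI}.) This gives an involution $\tilde\sigma$ of the scheme $Q=P(\omega_{\cY/B})$ which commutes with $\bG_m$. The quotient $Q/\tilde\sigma$ is a scheme, since $Q$ is affine over a scheme with a relatively ample line bundle. We define the \emph{fold} of $(\cY,\sigma)$ to be
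\[\pi:\cY=[Q/\bG_m]\longrightarrow\cX:=[(Q/\tilde\sigma)/\bG_m].\]
The map $\pi$ is finite and surjective, so $\cX$ is a proper DM stack over $B$. Its tautological line bundle $\cL$ satisfies $\pi^*\cL=\omega_{\cY/B}$. Decomposing into eigensheaves, we write
\[\pi_*\cO_\cY=\cO_\cX\oplus\cM.\]

\begin{Lemma}\label{Lemma:fold}
The sheaves $\cO_\cX$ and $\cM$ are flat over $B$, and the fibers of $\cX$ are reduced, $S_2$ and of pure dimension $n$. The trace induces an isomorphism $\cL\otimes\cM\cong\omega_{\cX/B}$. All of this is compatible with base change.
\end{Lemma}

\begin{proof}
Both sheaves are direct summands of $\pi_*\cO_\cY$, and the decomposition commutes with base change. This gives the first sentence. By the projection formula and (D2),
\[\cL\oplus(\cL\otimes\cM)=\pi_*\omega_{\cY/B}=\omega_{\cX/B}\oplus\sHom(\cM,\omega_{\cX/B}).\]
By our choice of sign, the natural action of $\sigma$ is by $(-1,+1)$ on the left. It is by $(+1,-1)$ on the right. Taking invariants gives the isomorphism.

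Since $\cL\otimes\cM$ is flat with torsion free fibers, compatibility of this isomorphism with base change can be checked on a fiberwise dense open substack. Where $\cX\to B$ is smooth and $\pi$ is \'etale, it is the usual trace of top degree forms.
\end{proof}

\begin{Def}
A \emph{half} of $(\cY,\sigma)$ is a closed substack $\cH\subset\cY$ which $\pi$ maps isomorphically onto $\cX$. We write $\cF_{n,v}$ for the stack of triples $(\cY,\sigma,\cH)$ with $\cY$ in $\cK^\omega_{n,2v}$.
\end{Def}

A half is the same as a map of $\cO_\cX$-algebras $\cO_\cX\oplus\cM\to\cO_\cX$. In other words, it is a linear map
\begin{equation}\label{eqn:root}
\psi:\cM\to\cO_\cX\quad\text{such that}\quad\psi(a)\psi(a')=aa'\ \text{ for all local sections } a,a' \text{ of }\cM.
\end{equation}

\begin{EG}
Consider the germ $y^2=x^2+s$ over a complete local ring $\Lambda$, with $s$ in the maximal ideal and $\sigma(x,y)=(x,-y)$. A half is a square root of $x^2+s$ in $\Lambda[\![x]\!]$, which exists only if $s=0$. So it is the half, and not the involution, that keeps the two copies from being smoothed together.
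\end{EG}

\begin{Prop}\label{Prop:equivalence}
Sending a pair to its double, with the exchange involution and the first copy of $\cX$, is an equivalence $\cK_{n,v}\to\cF_{n,v}$.
\end{Prop}

\begin{proof}
Start with a pair $(\cX,\cL,\phi)$ and its double $\cY$. By Lemma \ref{Lemma:double}, $Q$ is the pullback of $P(\cL)$ to $\cY$, and $\tilde\sigma$ is the involution induced by $\sigma$ on this pullback. Hence the fold is $(\cX,\cL)$, with $\cM=\cI$. The trace is evaluation at $1$ in (D2), so the isomorphism of Lemma \ref{Lemma:fold} is the tautological one $\cL\otimes\cI=\omega_{\cX/B}$. The first copy of $\cX$ is the half given by $\psi=\phi\otimes\cL^{-1}$. Thus we obtain an object of $\cF_{n,v}$, and it determines the pair.

Conversely, start with $(\cY,\sigma,\cH)$. Let $(\cX,\cL)$ be the fold, let $\psi$ be as in \eqref{eqn:root}, and set
\[\phi:=\cL\otimes\psi:\ \omega_{\cX/B}\cong\cL\otimes\cM\longrightarrow\cL.\]
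Since $\cX\cong\cH$ is closed in $\cY$ and has fibers of pure dimension $n$, the line bundle $\cL$ is polarizing and condition (1) of Definition \ref{Def:pair} holds.

On a fiber, $\psi(a)=0$ implies $a^2=0$, and hence $a=0$ because $\cY_b$ is reduced. So $\psi$ is injective on fibers, and therefore injective as in Lemma \ref{Lemma:ideal}. Now \eqref{eqn:root} says precisely that $(\cY,\sigma,\cH)$ is the double of $\cX$ along the ideal $\psi(\cM)$, and the same is true on each fiber. By Lemma \ref{Lemma:singularities} the pairs $(\cX_b,\cD_b)$ are slc. This also gives condition (2), since $\phi_b$ is an isomorphism away from $\cD_b$. Finally $2(\cL_b)^n=(\omega_{\cY_b})^n=2v$.

The two constructions are inverse to each other, and they are compatible with isomorphisms and with base change.
\end{proof}

\subsection{Finiteness}
\begin{Prop}\label{Prop:finite}
The forgetful morphism $\cF_{n,v}\to\cK^\omega_{n,2v}$ is representable and finite.
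\end{Prop}

\begin{proof}
The pairs $(\cY,\sigma)$ form a closed substack of the inertia stack of $\cK^\omega_{n,2v}$, which is finite over $\cK^\omega_{n,2v}$ by Theorem \ref{Teo:no:boundary}. So we fix $(\cY,\sigma)$ over $B=\spec\Lambda$, and show that its halves are represented by a finite $B$-scheme.

Since $\cX\to B$ is flat and proper, for any coherent sheaf $\mathcal E$ on $\cX$ the functor $T\mapsto\operatorname{Hom}(\mathcal E_T,\cO_{\cX_T})$ is represented by an abelian cone of finite type over $B$ \cite[Theorem D]{Hall}. That is, it is the spectrum of the symmetric algebra of a finite $\Lambda$-module. Let $V=\spec S$ and $W=\spec S'$ be the cones for $\cM$ and $\cM\otimes\cM$, and consider
\[q:V\to W,\qquad\psi\longmapsto\bigl(a\otimes a'\mapsto\psi(a)\psi(a')\bigr).\]
The multiplication of $\pi_*\cO_\cY$ gives a section $B\to W$. By \eqref{eqn:root}, the scheme of halves is the pullback of $q$ along this section. It is therefore enough to show that $q$ is finite.

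The map $q$ is homogeneous of degree two. As the fibers of $\cX$ are reduced, a geometric point $\psi$ with $q(\psi)=0$ is zero. Hence $S_+$ is nilpotent modulo $S'_+S$, and $S/S'_+S$ is a finite $\Lambda$-module. By the graded Nakayama lemma, $S$ is finite over $S'$.
\end{proof}

\begin{theorem}\label{Teo:main}
The doubling morphism $\cK_{n,v}\to\cK^\omega_{n,2v}$ is representable and finite. In particular, $\cK_{n,v}$ is a proper DM stack.
\end{theorem}

\begin{proof}
The first claim is Propositions \ref{Prop:equivalence} and \ref{Prop:finite}. The second then follows from Theorem \ref{Teo:no:boundary}.
\end{proof}

\begin{Remark}
The coarse space of $\cK^\omega_{n,2v}$ is projective \cite{Kol23}, so that of $\cK_{n,v}$ is too. This recovers the reduced boundary case of \cite{KP}.
\end{Remark}

\section{Local structure along the boundary}\label{Section:local}
Here we prove Theorem \ref{thm:intro2}, and then describe the log pluricanonical sections on the boundary of a surface. The residue sequence below is the classical one \cite[Chapter 4]{Kol13}, which is also used in \cite{BI}.

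\begin{Prop}\label{Prop:adjunction}
Let $(\cX,\cL,\phi)$ be a twisted stable pair over $B$ such that the fibers $\cD_b$ are $S_2$, which is automatic when $n=2$. Then the Poincar\'e residue gives an isomorphism $\cL|_\cD\cong\omega_{\cD/B}$, and the $\cD_b$ are slc.
\end{Prop}

\begin{proof}
The locus $U$ where $\cX\to B$ is Cohen--Macaulay contains the points of codimension at most two in every fiber. On $U$, applying $\sHom(-,\omega_{\cX/B})$ to $0\to\cI\to\cO_\cX\to\cO_\cD\to0$ gives an exact sequence
\[\omega_{\cX/B}\xrightarrow{\ \phi\ }\cL\longrightarrow\sExt^1(\cO_\cD,\omega_{\cX/B})=\omega_{\cD/B}\longrightarrow0.\]
So $\cL|_\cD\cong\omega_{\cD/B}$ on $U\cap\cD$. The same argument on a fiber shows that $\cD_b$ is Gorenstein in codimension one. As $U\cap\cD$ is big in every fiber, the isomorphism extends to $\cD$ by (D1).

Let $\Gamma$ be the conductor on the normalization $\cD_b^\nu$. The pullback of $\cL$ to $\cD_b^\nu$ is $\omega_{\cD_b^\nu}(\Gamma)$, so $\Gamma$ is the different. Hence $(\cD_b^\nu,\Gamma)$ is log canonical, by adjunction \cite[Theorem 4.9]{Kol13} on the normalization of $\cX_b$. In particular $\Gamma$ is reduced. At a singular point of codimension one, the conductor ideal $\mathfrak c$ is then the maximal ideal, and the Gorenstein property gives $\ell(\bar\cO/\mathfrak c)=2\,\ell(\cO/\mathfrak c)=2$. Such a point is a node, so $\cD_b$ is slc.
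\end{proof}

\begin{Remark}
Over a field, \cite{BI} states the isomorphism $\cL|_\cD\cong\omega_\cD$ without the $S_2$ hypothesis. Since $\omega_\cD$ is always $S_2$, the hypothesis is necessary. Without it, the proof above gives the isomorphism on a big open substack of $\cD$.
\end{Remark}

\begin{Notation}\label{Not:curve}
Let $n=2$, so that $\cD\to B$ is a family of nodal orbifold curves. Let $\cN\subset\cD$ be its singular locus, defined by the first Fitting ideal of $\Omega_{\cD/B}$. A \emph{simultaneous normalization} is a finite map $\nu:\cC\to\cD$, with $\cC$ flat over $B$, which is the normalization on each fiber. We put $\Delta:=\nu^{-1}(\cN)$.
\end{Notation}

\begin{Lemma}\label{Lemma:nodes}
The stack $\Delta$ is a finite \'etale $B$-scheme, and $\nu^*\cL=\omega_{\cC/B}(\Delta)$. There is an involution $\iota$ of $\Delta$ with the following property: a section $s$ of $\omega_{\cC/B}(\Delta)^m$ comes from a section of $\cL^m|_\cD$ if and only if its residue along $\Delta$ satisfies $\iota^*\res(s)=(-1)^m\res(s)$.
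\end{Lemma}

\begin{proof}
Away from the nodes $\nu$ is an isomorphism. On an \'etale chart of $\cD$, the completed local ring at a node is $\Lambda[\![x,y]\!]/(xy-u)$, where $\Lambda$ is a completed local ring of $B$ and $u\in\Lambda$. At one of the two points of $\cC$ above the node, $x$ is a relative coordinate and the completed local ring is $\Lambda[\![x]\!]$. There the equation $xy=u$ forces $u=0$ and $y=0$. The other point is symmetric.

Thus $\cD$ is locally $\{xy=0\}$, and $\cC$ is the disjoint union of the two axes. It follows that $\cN\to B$ is \'etale and that $\Delta\to\cN$ is an \'etale double cover. Let $\iota$ be its covering involution. The sheaf $\cL|_\cD=\omega_{\cD/B}$ is generated by $(dx/x,-dy/y)$, which gives the claims about $\nu^*\cL$ and its sections.

Finally, the residue trivializes $\nu^*\cL|_\Delta$, while the stabilizers of $\Delta$ act faithfully on this line bundle. So they are trivial, and $\Delta$ is a finite \'etale $B$-scheme.
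\end{proof}

\section{Gluing morphisms via canonical rings}\label{Section:gluing}
In this section we prove Theorem \ref{thm:intro3}. We attach a graded ring to each gluing datum, identify it over a field, and show that it behaves well in families.

\subsection{Gluing data}
\begin{Def}\label{Def:gluing}
An object of $\cG_{2,v}(B)$ consists of an object of $\cK_{2,v}(B)$, a simultaneous normalization $\nu:\cC\to\cD$, and a $B$-involution $\tau$ of $\cC$ which preserves $\Delta$ and is generically fixed point free on every fiber.
\end{Def}

The gluing data of \cite{BI} also include a labelling of $\Delta$ by disjoint sections. We will not use the labelling, so our morphism gives theirs after forgetting it.

\begin{Remark}
Although we do not need it, $\cG_{2,v}$ is algebraic. By the proof of Lemma \ref{Lemma:nodes}, a simultaneous normalization exists exactly when $\cN$ is flat over $B$, and it is then the blow-up of $\cN$. This condition is represented by the flattening stratification \cite{OS}. The involutions $\tau$ are then cut out by locally closed conditions in the algebraic stack of representable maps $\cC\to\cC$ \cite[Appendix C]{AOV}.
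\end{Remark}

\subsection{The canonical ring of the glued family}
Fix a gluing datum over $B=\spec\Lambda$, and put
\[R_m:=H^0(\cX,\cL^m),\qquad T_m:=H^0(\cC,\omega_{\cC/B}(\Delta)^m),\qquad E:=H^0(\Delta,\cO_\Delta).\]
When working in degree $m$, a superscript $\tau$ or $\iota$ denotes the eigenspace of that involution with eigenvalue $(-1)^m$. We define a graded subring of $R=\bigoplus_{m\geq0}R_m$ by
\[A:=\bigoplus_{m\ge0}A_m,\qquad A_m:=\{r\in R_m\ :\ \nu^*r\in T_m^\tau\}.\]

We recall two results over an algebraically closed field. Let $(\bar X,\bar G)$ be a projective log canonical pair with $\bar G$ reduced and $K_{\bar X}+\bar G$ ample. Suppose that the normalization of $\bar G$ carries a generically fixed point free involution which preserves the different. By \cite[Theorem 5.13]{Kol13}, these data are the normalization, the conductor and the gluing involution of a unique stable variety $Z$. By \cite[Proposition 5.8]{Kol13}, a log $m$-canonical form on the normalization of a demi-normal pair descends if and only if its residue at the generic points of the conductor is a $(-1)^m$-eigenvector of the gluing involution.

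\begin{Lemma}\label{Lemma:field}
Suppose that $\Lambda$ is an algebraically closed field, and let $(X,D)$ be the coarse pair. Gluing $X$ along $\tau$ gives a stable surface $Z$ of volume $v$, and $A_m=H^0(Z,\omega_Z^{[m]})$ for all $m\geq0$.
\end{Lemma}

\begin{proof}
The coarse space $C$ of $\cC$ is the normalization of $D$. Since $K_X+D$ pulls back to $K_\cC+\Delta$, the Riemann--Hurwitz formula for $\cC\to C$ shows that the different on $C$ is $\Delta+\sum_p(1-1/r_p)\,p$, where $r_p$ is the order of the stabilizer at $p$. This divisor is $\tau$-invariant.

Let $\tau_0$ be the gluing involution of the conductor $\bar G$ of $X$, which is empty if $X$ is normal. Then Koll\'ar's theorem applies to $(\bar X,\bar G+\bar D)$ with the involution $\tau_0\sqcup\tau$, and produces $Z$. Among the log $m$-canonical forms on this pair, the residue condition for $\tau_0$ cuts out $H^0(X,\omega_X^{[m]}(mD))=R_m$. The further condition for $\tau$ cuts out $A_m$.
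\end{proof}

\begin{Lemma}\label{Lemma:basechange}
For all large $m$, the $\Lambda$-module $A_m$ is locally free and its formation commutes with arbitrary base change.
\end{Lemma}

\begin{proof}
By Serre vanishing and flatness, for all large $m$ the modules $R_m$ and $T_m$ are locally free and commute with base change, and the maps $R_m\to H^0(\cD,\cL^m|_\cD)$ and $\res:T_m\to E$ are surjective. By Lemma \ref{Lemma:nodes}, the image of $R_m$ in $T_m$ is then $\res^{-1}(E^\iota)$. The residue commutes with $\tau$, so it maps $T_m^\tau$ onto $E^\tau$. We obtain an exact sequence
\[0\longrightarrow A_m\longrightarrow R_m\longrightarrow T_m/T_m^\tau\longrightarrow E/(E^\iota+E^\tau)\longrightarrow0.\]
The term $T_m/T_m^\tau$ is a direct summand of $T_m$, so it is locally free and commutes with base change. The last term is locally free as well. Indeed, \'etale locally on $B$ the scheme $\Delta$ is a finite set of sections permuted by $\iota$ and $\tau$, so this term is pulled back from a vector space over $k$.

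The sequence is therefore split exact. Hence $A_m$ is locally free, and it remains the kernel of $R_m\to T_m/T_m^\tau$ after any base change.
\end{proof}

\begin{theorem}\label{Teo:gluing}
The stack $\cZ:=\sProj A$ is a twisted stable surface over $B$, and its fibers are the stacks attached to the surfaces $Z_b$ of Lemma \ref{Lemma:field}. This construction defines a morphism $\cG_{2,v}\to\cK^\omega_{2,v}$.
\end{theorem}

\begin{proof}
The localization of $A$ at a homogeneous element of positive degree depends only on the $A_m$ with $m$ large. By Lemma \ref{Lemma:basechange}, $\cZ$ is therefore flat over $B$ and commutes with base change. By Lemma \ref{Lemma:field}, its fibers are as claimed.

Next we check that $\cZ\to B$ is proper. Fix a closed point $b$, and take $N$ large and divisible enough that $\omega_{Z_b}^{[N]}$ is globally generated and $\cL^N$ descends to an ample line bundle on the coarse space. Since $A_N$ surjects onto $H^0(Z_b,\omega_{Z_b}^{[N]})$, the linear system $A_N\subset R_N$ has no base point on $\cX_b$. After shrinking $B$ around $b$, it has no base point on $\cX$. Then $R$ is a finite module over $\Sym A_N$, and so is its submodule $A$. Thus $A$ is finitely generated, with $A_0$ finite over $\Lambda$, and $\cZ$ is a proper DM stack over $B$.

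The fibers of $\cZ$ are $S_2$ surfaces with invertible canonical sheaf, so they are Gorenstein. Hence $\omega_{\cZ/B}$ is invertible and commutes with base change. It is polarizing because it is so on each fiber. This shows that $\cZ$ is an object of $\cK^\omega_{2,v}(B)$.

No choices were made, and the construction commutes with base change. It therefore extends to non-affine $B$ and defines a morphism of stacks.
\end{proof}

\begin{Remark}
Since $R$ is finite over $A$, the inclusion $A\subset R$ induces the finite gluing map $\cX\to\cZ$. By the definition of $A$, the composite $\cC\to\cX\to\cZ$ factors through $[\cC/\tau]$.
\end{Remark}

\begin{thebibliography}{HMX18}

\bibitem[AH11]{AH} D. Abramovich and B. Hassett, \emph{Stable varieties with a twist}, in: Classification of algebraic varieties, Eur. Math. Soc., 2011, 1--38.

\bibitem[AOV11]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. 20 (2011), 399--477.

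\bibitem[AP12]{AP} V. Alexeev and R. Pardini, \emph{Non-normal abelian covers}, Compos. Math. 148 (2012), 1051--1084.

\bibitem[BI19]{BI} D. Bejleri and G. Inchiostro, \emph{Stable pairs with a twist and gluing morphisms for moduli of surfaces}, arXiv:1902.00504.

\bibitem[BSTY12]{BSTY} A. Bagheri, M. Salimi, E. Tavasoli and S. Yassemi, \emph{A construction of quasi-Gorenstein rings}, J. Algebra Appl. 11 (2012), no.~1.

\bibitem[D'A06]{DA} M. D'Anna, \emph{A construction of Gorenstein rings}, J. Algebra 306 (2006), 507--519.

\bibitem[DM69]{DM69} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[FI21]{FI} S. Filipazzi and G. Inchiostro, \emph{Moduli of $\bQ$-Gorenstein pairs and applications}, arXiv:2108.07988.

\bibitem[FR16]{FR} M. Franciosi and S. Rollenske, \emph{Canonical rings of Gorenstein stable Godeaux surfaces}, arXiv:1611.06810.

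\bibitem[Hal14]{Hall} J. Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. 278 (2014), 401--429.

\bibitem[HK04]{HK} B. Hassett and S. Kov\'acs, \emph{Reflexive pull-backs and base extension}, J. Algebraic Geom. 13 (2004), 233--247.

\bibitem[HMX14]{HMX14} C. Hacon, J. McKernan and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

\bibitem[HMX18]{HMX18} C. Hacon, J. McKernan and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018), 865--901.

\bibitem[HX13]{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013), 161--195.

\bibitem[KK20]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. 7 (2020), 758--780; numbering as in arXiv:1807.07417.

\bibitem[Kol08]{Kol08} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

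\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, 2023.

\bibitem[KP17]{KP} S. Kov\'acs and Zs. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017), 959--1021.

\bibitem[KSB88]{KSB} J. Koll\'ar and N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[LN18]{LN} Y. Lee and N. Nakayama, \emph{Grothendieck duality and $\bQ$-Gorenstein morphisms}, Publ. Res. Inst. Math. Sci. 54 (2018), 517--648.

\bibitem[LR14]{LR} W. Liu and S. Rollenske, \emph{Pluricanonical maps of stable log surfaces}, Adv. Math. 258 (2014), 69--126.

\bibitem[Mat89]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

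\bibitem[OS03]{OS} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003), 4069--4096.

\end{thebibliography}

\end{document}
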